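\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\title{Square products of shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freiberg and Pomerance proved that the number of pairs of distinct primes
$p,q\le x$ with $(p-1)(q-1)$ a square has order $x/\log x$. We show that it
lies asymptotically between $1/2$ and $16$ times the predicted value
$(2.459\ldots)x/\log x$, and we prove the corresponding result for every
nonzero shift. The predicted asymptotic formula is proved for almost all
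shifts up to $x^{2/3+\eps}$. For every even $r$ and every nonzero shift, we
show that the number of $r$-tuples of distinct shifted primes with square
product has order $x^{r/2}(\log x)^{r(r-3)/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Landau's question whether $p-1$ is a square for infinitely many primes $p$
remains open, but products of several shifted primes are more tractable.
For integers $r\ge2$ and $b\ne0$, let $S_r(x;b)$ be the number of ordered
$r$-tuples of distinct primes with
\[
 0<p_i+b\le x\quad(1\le i\le r),\qquad (p_1+b)\cdots(p_r+b)=\square .
\]
When $b=-1$ the product is the totient $\phi(p_1\cdots p_r)$. Improving
lower bounds of Banks and Luca \cite{BL} and of Freiberg \cite{Fre},
Freiberg and Pomerance \cite{FP} proved that
\begin{equation}\label{eq:FP}
 S_2(x;-1)\asymp x/\log x,
\end{equation}
with unspecified constants. They noted that their proof also covers $b=1$,
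and they expected the same order for other shifts.

The Bateman--Horn heuristic \cite{BH} for the polynomials $am^2-b$, summed
over squarefree $a$, suggests that
\begin{equation}\label{eq:conj}
 S_2(x;b)\sim C_b\frac{x}{\log x},\qquad
 C_b=\prod_{\ell\text{ prime}}\kappa_\ell,\qquad
 \kappa_\ell=\begin{cases}
  1-1/\ell&\text{if }\ell\mid b,\\
  3/2&\text{if }\ell=2\nmid b,\\
  1+\frac{2}{\ell(\ell-1)}&\text{if }\ell\nmid 2b.
 \end{cases}
\end{equation}
In particular $C_{-1}=2.459\ldots$. We prove that at least half of the
predicted pairs exist.

\begin{theorem}\label{thm:1}
For every fixed integer $b\ne0$, as $x\to\infty$,
\[
 \Big(\frac12+o(1)\Big)C_b\frac{x}{\log x}\le S_2(x;b)\le
 \Big(\frac{40}3+8\log\frac43+o(1)\Big)C_b\frac{x}{\log x}.
\]
\end{theorem}

The upper factor is $15.63\ldots$. For large $x$ the constants in
\eqref{eq:FP} may therefore be taken to be $1.22$ and $38.5$. For most
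shifts we obtain the full asymptotic formula.

\begin{theorem}\label{thm:2}
Fix $2/3<\theta<1$ and let $B=x^\theta$. As $x\to\infty$,
\[
 \sum_{0<|b|\le B}\Big|S_2(x;b)-C_b\frac{x}{\log x}\Big|
 =o\Big(\frac{Bx}{\log x}\Big).
\]
In particular, \eqref{eq:conj} holds for all but $o(B)$ of these shifts.
\end{theorem}

Our third theorem extends \eqref{eq:FP} to any even number of primes.

\begin{theorem}\label{thm:3}
Fix an integer $b\ne0$ and an even integer $r\ge2$, and let $x$ be
sufficiently large.

\textup{(i)} We have $S_r(x;b)\asymp_{r,b}x^{r/2}(\log x)^{r(r-3)/2}$.

\textup{(ii)} If $r\ge4$, there are $\gg_{r,b}x(\log x)^{(r-1)(r-2)/2}$
tuples of $r$ distinct primes with $0<p_i+b\le x$ for which
$(p_1+b)\cdots(p_r+b)$ is an $r$th power.
\end{theorem}

For the problem in (ii), with $b=-1$, the lower bounds $x/(\log x)^{2r}$,
$x/(\log x)^{r+2}$ and $x/(\log x)^{r-1}$ appear in \cite{BL}, \cite{Fre}
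and \cite{FP} respectively. An upper bound matching the last of these is
left open in \cite{FP}. Part (ii) shows that there is none when $r\ge4$ is
even. We do not expect (ii) itself to be sharp.

We have not proved \eqref{eq:conj} for any fixed $b$. The missing half of
the pairs should come from primes $p=am^2-b$ with $a<p^{1/2}$. The best
results known to us on such primes, due to Merikoski \cite{Mer} and Li
\cite{Li}, do not give infinitely many even with $a<p^{0.49}$. Nor do we
treat odd $r$. In that case some $p_i+b$ must have an even number of prime
factors. This parity problem has recently been overcome for shifted primes
as a whole \cite{OAI,LWW}, but the correct order would seem to require it
for the sparse set of shifted primes with a square factor exceeding
$x^\eps$.

Sorting primes by the squarefree part of $p+b$ and bounding a second moment
from below is the method of \cite{FP}. For Theorem \ref{thm:1} we weight
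this argument by the singular series and use Baker's theorem on square
moduli \cite{Bak}. The upper bound uses the Fourier expansion of Selberg's
sieve, as in Ramar\'e and Ruzsa \cite{RR}. Theorem \ref{thm:2} is related
to the work of Baier and Zhao \cite{BZ} on primes $m^2+k$ for almost all
$k$, and it uses the approximation to the primes employed by Vaughan
\cite{Vau}. The lower bounds in Theorem \ref{thm:3} adapt the use of
H\"older's inequality by Rudnick and Soundararajan \cite{RS}. In the upper
bound we average the sieve factors as Gabdullin \cite{Gab} and Ding and Fan
\cite{DF} do for least common multiples of shifted primes.

Throughout, $p$ and $\ell$ are primes, $\PP$ is the set of primes, and
\[
 L=\log x,\qquad \xi(n)=n/\phi(n),\qquad
 \Lambda'(n)=\ind_\PP(n)\log n,\qquad e(t)=e^{2\pi it}.
\]
The functions $\mu,\tau,\omega,\Lambda$ have their usual meanings. A
starred sum runs over reduced residues, and $c_q(n)=\sum^*_{h\bmod q}e(hn/q)$
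is Ramanujan's sum. Implied constants may depend on fixed parameters, except
that in bounds with an explicit factor $\eps$ they are independent of
$\eps$. In Section \ref{sec:4} the shift $b$ is not fixed.

\section{Auxiliary lemmas}

We use the Brun--Titchmarsh inequality, the Siegel--Walfisz theorem and the
large sieve \cite{IK}. The last says that the matrix $(e(hn/q))$, with $n$
in an interval of length $H\ge1$ and $h/q$ running over the reduced
fractions modulo $1$ with $q\le Q$, has squared operator norm $O(H+Q^2)$.

\begin{lemma}\label{lem:sieve}
Let $X\ge1$.

\textup{(i)} For fixed $K$ we have $\sum_{n\le X}\xi(n)^K\ll X$. Also
$\sum_{m<n\le X}\xi(mn(n^2-m^2))^2\ll X^2$.

\textup{(ii)} For fixed $b\ne0$ and any distinct positive integers $u,v$,
\[
 \#\{a\le X:au-b,\ av-b\in\PP\}\ll\xi(uv|u-v|)^2X/(\log2X)^2.
\]

\textup{(iii)} For $h\ge1$, any interval of length $X$ contains
$O(\xi(h)X/(\log2X)^2)$ primes $p$ with $p+h\in\PP$.
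\end{lemma}

\begin{proof}
Write $\xi^K=1*g$. Then $g$ is supported on squarefree numbers and
$g(\ell)\ll1/\ell$, so $\sum|g(d)|/d$ converges. This gives the first bound
in (i). The second follows from $\xi(uv)\le\xi(u)\xi(v)$ and H\"older's
inequality. Parts (ii) and (iii) are standard consequences of Brun's sieve
\cite[Theorems 2.2 and 2.3]{HR}.
\end{proof}

\begin{lemma}\label{lem:baker}
Let
\[
 \mathcal E(x,q)=\max_{0\le t\le x}\max_{(c,q)=1}
 \bigg|\sum_{\substack{n\le t\\ n\equiv c\bmod q}}\Lambda'(n)
 -\frac t{\phi(q)}\bigg|.
\]
For fixed $\eps,K>0$ we have
$\sum_{m\le x^{1/4-\eps}}m\,\mathcal E(x,m^2)\ll xL^{-K}$.
\end{lemma}

\begin{proof}
Define $\mathcal E_0$ in the same way, but with $\Lambda$ in place of
$\Lambda'$ and with $t=x$ only. Baker \cite[Theorem 1]{Bak} proved that
\[
 \sum_{Q<m^2\le2Q}\mathcal E_0(x,m^2)\ll xQ^{-1/2}L^{-K'}
 \qquad(Q\le x^{1/2-\eps})
\]
for every fixed $K'$. Apply this, with $K'$ large, at the points $jx/J$,
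where $1\le j\le J=\lceil L^{K+1}\rceil$. By monotonicity, passing to all
$t\le x$ costs $O(x/(J\phi(m^2)))$ for each $m$. Removing prime powers
costs $O(\sqrt x)$. These errors contribute $O(xL/J+x^{1-2\eps})$.
\end{proof}

\begin{lemma}\label{lem:mult}
Fix $b\ne0$, an integer $k\ge1$ and $\eta>0$. Let $W=1*\gamma$, where
$\gamma$ is a fixed nonnegative multiplicative function with
\[
 \sum_{\nu=1}^k\gamma(\ell^\nu)\ell^{-\nu}=\eta/\ell+O(\ell^{-2}).
\]
Then $\sum_{0<p+b\le x}W(p+b)\gg xL^{\eta-1}$ for large $x$.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.1]{AGP}, for large $x$ there is a set of $O(1)$ integers
exceeding $1$ such that, if $d\le x^{1/4}$ is a multiple of none of them,
then each reduced class modulo $d$ contains $\gg x/(\phi(d)L)$ primes up to
$x-b$. From the primes up to $x^\delta$, delete the divisors of $b$ and one
prime factor of each exceptional integer. Let $\mathcal D$ consist of the
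products of the remaining primes, with all exponents at most $k$.

Give $d\in\mathcal D$ the weight $\gamma(d)/d$. By Mertens' estimates, the
total weight is $\gg(\delta L)^\eta$, and the weighted mean of $\log d$ is
$\ll\sum_{\ell\le x^\delta}(\log\ell)/\ell\ll\delta L$. If $\delta$ is a
small enough constant, at least half of the weight therefore lies on
$d\le x^{1/4}$. Hence
\[
 \sum_{0<p+b\le x}\ \sum_{d\mid p+b}\gamma(d)
 \gg\frac xL\sum_{d\in\mathcal D,\ d\le x^{1/4}}\frac{\gamma(d)}d
 \gg xL^{\eta-1}.\qedhere
\]
\end{proof}

For $R\ge2$ put
\[
 \Lambda_R(n)=\sum_{q\le R}\frac{\mu(q)}{\phi(q)}c_q(n),\qquad
 G=\sum_{q\le R}\frac{\mu(q)^2}{\phi(q)},\qquad
 \beta(n)=\frac{\Lambda_R(n)^2}{G}.
\]
Then $\beta\ge0$, $\beta(p)=G$ for $p>R$, and $G\sim\log R$ as $R\to\infty$.

\begin{lemma}\label{lem:selberg}
We have $\beta(n)=\sum_{q\le R^2}\beta_qc_q(n)$, where
$|\beta_q|\le\mu(q)^23^{\omega(q)}/\phi(q)$. For fixed $q$, we have
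$\beta_q\to\mu(q)/\phi(q)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Expand the square, using the multiplicativity of $c_q$ in $q$ and the
identity $c_\ell^2=(\ell-1)+(\ell-2)c_\ell$. This gives
\[
 \beta_q=\frac{\mu(q)^2}{\phi(q)}\sum_{guv=q}\mu(uv)
 \prod_{\ell\mid g}\frac{\ell-2}{\ell-1}\cdot
 \frac1G\sum_{\substack{t\le R/(g\max(u,v))\\(t,q)=1}}
 \frac{\mu(t)^2}{\phi(t)}.
\]
The factor after the dot lies in $[0,1]$, and it tends to $\phi(q)/q$ for
fixed $q$. It remains to note that
$\frac{\ell-2}{\ell-1}-2=-\frac{\ell}{\ell-1}$.
\end{proof}

The next lemma controls the large moduli in this expansion along the values
$am^2-b$.

\begin{lemma}\label{lem:tail}
Fix $b\ne0$ and $0<\eps<1/10$. Suppose that
\[
 L^{1000}\le A\le x^{1-\eps},\qquad x/2\le Ay^2\le x,\qquad
 1\le Q\le x^{-\eps}\max(y,\sqrt{Ay}).
\]
If $|z_q|\le\mu(q)^23^{\omega(q)}/\phi(q)$, and $z_q=0$ unless $Q<q\le2Q$,
then
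\[
 V:=\frac1A\sum_{A<a\le2A}\mu(a)^2
 \bigg|\frac1y\sum_qz_q\sum_{m\le y}c_q(am^2-b)\bigg|^2
 \ll Q^{-\eps/3}+L^{-3}.
\]
\end{lemma}

\begin{proof}
Sort the terms by $g=(m,q)$, and write $q=gs$. Then $(m,s)=1$ and
\[
 c_q(am^2-b)=c_g(b)\,c_s(a-b\overline m^2),\qquad |c_g(b)|\le|b|,
\]
where $m\overline m\equiv1\bmod s$. For fixed $g$, the large sieve and
orthogonality give
\[
 \sum_{A<a\le2A}\bigg|\sum_sz_{gs}\sumstar_{h\bmod s}e\Big(\frac{ah}s\Big)
 \sum_{\substack{m\le y,\ g\mid m\\(m,s)=1}}
 e\Big(\frac{-hb\overline m^2}s\Big)\bigg|^2
 \ll(A+Q^2)\sum_s|z_{gs}|^2sM_s,
\]
where $M_s$ counts the pairs $m_1,m_2$ from the innermost sum with
$bm_1^2\equiv bm_2^2\bmod s$. Since $M_s\ll2^{\omega(s)}(y/g)(y/Q+1)$, the
right side is $\ll Q^{o(1)}g^{-3}(A+Q^2)y(y/Q+1)$. Summing over $g$ by
Minkowski's inequality, we find that
\[
 V\ll Q^{o(1)}\Big(\frac1Q+\frac1y+\frac QA+\frac{Q^2}{Ay}\Big).
\]
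This suffices if $A\ge y$, since then the last three terms are
$O(x^{-\eps/2})$. It also suffices if $A<y$ and $Q\le A^{9/10}$, since then
every term is at most $Q^{-1/9}$.

There remains the case $A^{9/10}<Q\le x^{-\eps}y$. Put
\begin{equation}\label{eq:rho}
 \rho_\ell(a)=\#\{m\bmod\ell:am^2\equiv b\bmod \ell\}.
\end{equation}
For squarefree $q$, the mean of $c_q(am^2-b)$ over $m\bmod q$ is
$\prod_{\ell\mid q}(\rho_\ell(a)-1)$, and the mean of its absolute value is
$O(3^{\omega(q)})$. Replacing the average over $m\le y$ by this mean changes
the expression inside the absolute value in $V$ by
$O(Q^{1+o(1)}/y)=O(x^{-\eps/2})$.

For $\ell\nmid2b$ we have $\rho_\ell(a)-1=(ab/\ell)-\ind_{\ell\mid a}$.
Thus, with $j=(q,2b)$,
\[
 \prod_{\ell\mid q}(\rho_\ell(a)-1)
 =\prod_{\ell\mid j}(\rho_\ell(a)-1)
 \sum_{gs=q/j}\mu(g)\ind_{g\mid a}\Big(\frac{ab}s\Big).
\]
There are $O(1)$ values of $j$, and the product over $\ell\mid j$ is
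bounded. So it is enough to show, for each $j$, that
$\sum_gV_g^{1/2}\ll L^{-3/2}$, where
\[
 V_g=\frac1A\sum_{\substack{A<a\le2A\\ g\mid a}}\mu(a)^2
 \bigg|\sum_{(s,2b)=1}z_{jgs}\Big(\frac{ab}s\Big)\bigg|^2.
\]
Our hypothesis on $z_q$ gives
\[
 \sum_s|z_{jgs}|\ll g^{-1+o(1)}L^3,\qquad
 \sum_s|z_{jgs}|^2\ll g^{-1+o(1)}L^9/Q.
\]
The first bound shows that $V_g\ll g^{-3+o(1)}L^6$.

Now consider the matrix of Jacobi symbols $(a/s)$, with $a\le2A$ squarefree
and $s\le2Q$ odd. The inner product of distinct rows $a,a'$ is a sum of a
nonprincipal character modulo $4aa'$. By Burgess \cite{Bur}, a nonprincipal
character sum of length $N$ and modulus $k$ is $O(N^{1/2}k^{3/16+o(1)})$.
Bounding the row sums of the Gram matrix, we see that the squared operator
norm is
\[
 \ll Q+A^{11/8+o(1)}Q^{1/2}\ll A^{19/20}Q.
\]
Therefore $V_g\ll g^{-1+o(1)}L^9A^{-1/20}$. The geometric mean of our two
bounds, with weights $3/4$ and $1/4$, is $g^{-5/2+o(1)}L^9A^{-1/80}$ or
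less. As $A\ge L^{1000}$, this is enough.
\end{proof}

Finally we need a Barban--Davenport--Halberstam estimate in short intervals.

\begin{lemma}\label{lem:bdh}
Let $R=L^{20}$ and $E=\Lambda'-\Lambda_R$. Let $J\subset[x/(3L^4),3x]$ be an
interval of length $H$, where $4Rx^{2/3}\le H\le x/(3L^4)$, and put
\[
 V_J(k)=\sum_{c\bmod k}\bigg|\sum_{n\in J,\ n\equiv c\bmod k}E(n)\bigg|^2.
\]
Then $\sum_{k\le4x^{2/3}}\tau(k)V_J(k)\ll H^2L^{-5}$.
\end{lemma}

\begin{proof}
The large sieve gives $\sum_{n\in J}\Lambda_R(n)^2\ll HG$, so
$\sum_{n\in J}E(n)^2\ll HL^2$. Let $\widehat E(t)=\sum_{n\in J}E(n)e(nt)$ and
$D=4x^{2/3}$. By orthogonality,
\[
 \sum_{k\le D}V_J(k)\ll L\sum_{q\le D}\frac1q
 \sumstar_{h\bmod q}|\widehat E(h/q)|^2.
\]
By the large sieve on dyadic ranges, the terms with $q>R$ contribute
$\ll L(H/R+D)HL^2\ll H^2L^3/R$.

For $q\le R$ we use the Siegel--Walfisz theorem in intervals of length at
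least $x^{2/3}$, which is contained in \cite{PPS}: the sum of $\Lambda'$ over
a reduced class modulo $q$ in $J$ is $H/\phi(q)+O_K(HL^{-K})$ for every $K$.
Consequently
\[
 \sum_{n\in J}\Lambda'(n)e(hn/q)=\mu(q)H/\phi(q)+O_K(HL^{-K}).
\]
Summing geometric series shows that the same sum with $\Lambda_R$ is
$\mu(q)H/\phi(q)+O(R^3)$. So the terms with $q\le R$ are negligible, and
$\sum_{k\le D}V_J(k)\ll H^2L^{-17}$.

On the other hand $V_J(k)\ll H^2L^2/k$ by Cauchy--Schwarz, whence
$\sum_{k\le D}\tau(k)^2V_J(k)\ll H^2L^6$. Another application of
Cauchy--Schwarz proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

Let $N(a,y)=\#\{m\le y:am^2-b\in\PP\}$. Two positive integers have a square
product exactly when their squarefree parts agree, so
\begin{equation}\label{eq:S}
 S_2(x;b)=\sum_{a\le x}\mu(a)^2N(a,\sqrt{x/a})\big(N(a,\sqrt{x/a})-1\big).
\end{equation}
Fix $0<\eps<1/10$. By a \emph{block} we mean an interval $I=(A,(1+\eps)A]$,
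where $A$ is a power of $1+\eps$ with $L^{1000}\le A\le x^{1-\eps}$. Given a
block, let $y$ be either $y_-=\sqrt{x/((1+\eps)A)}$ or $y_+=\sqrt{x/A}$, and
write
\[
 F(a)=\frac LyN(a,y),\qquad
 \av g=\frac1{\eps A}\sum_{a\in I}\mu(a)^2g(a).
\]
We have $F\le L$ and $y\gg x^{\eps/2}$. Hence the contribution of $I$ to
\eqref{eq:S} lies between the values at $y_-$ and $y_+$ of
\begin{equation}\label{eq:block}
 \frac{\eps Ay^2}{L^2}\Big(\av{F^2}-\frac Ly\av F\Big)
 =(1+O(\eps))\frac xL\cdot\frac{\log(1+\eps)}L\big(\av{F^2}+o(1)\big).
\end{equation}
If $A=x^\alpha$, then $\log(1+\eps)/L$ is the spacing between successive
values of $\alpha$. A sum of \eqref{eq:block} over blocks is thus a Riemann
sum in $\alpha$.

Let $\mathcal M=(y/L^2,y]$. Uniformly for $|b|\le x^\theta$, with $\theta<1$
fixed,
\begin{equation}\label{eq:F'}
 F(a)=(1+o(1))F'(a)+O(1/L),\qquad
 F'(a)=\frac1y\sum_{m\in\mathcal M}\Lambda'(am^2-b).
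\end{equation}

We compare $F$ with a truncated singular series. For $w\ge2$ let
$P=\prod_{\ell\le w}\ell$ and, with $\rho_\ell$ as in \eqref{eq:rho},
\[
 \nu_w(n)=\xi(P)\ind_{(n,P)=1}=\sum_{q\mid P}\frac{\mu(q)}{\phi(q)}c_q(n),
 \qquad
 \sigma_w(a)=\prod_{\ell\le w}\frac{\ell-\rho_\ell(a)}{\ell-1}.
\]
Thus $\sigma_w(a)$ is the mean of $\nu_w(am^2-b)$ over $m\bmod P$, and
$0\le\sigma_w\le\xi(P)\ll\log w$. We write $o_w(1)$ for a quantity that
tends to $0$ when first $x\to\infty$ and then $w\to\infty$, uniformly over
the blocks under consideration. In $o(1)$, the parameter $w$ is held fixed.

The mean of $\ind_{\ell^2\nmid a}\big((\ell-\rho_\ell(a))/(\ell-1)\big)^2$
over $a\bmod\ell^2$ is $\kappa_\ell$. Indeed, for $\ell\nmid2b$ it is
\[
 \frac{\ell-1}{\ell}\Big(1+\frac1{(\ell-1)^2}\Big)
 +\frac{\ell-1}{\ell^2}\cdot\frac{\ell^2}{(\ell-1)^2}
 =1+\frac2{\ell(\ell-1)}.
\]
For $\ell=2\nmid b$ it is $\frac12\cdot1+\frac14\cdot4$, and for $\ell\mid b$
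it is $1-1/\ell$. Counting squarefree integers in classes modulo $P^2$, we
obtain, uniformly in $b\neq0$,
\begin{equation}\label{eq:sigma}
 \av{\sigma_w^2}=\prod_{\ell\le w}\kappa_\ell\prod_{\ell>w}(1-\ell^{-2})+o(1)
 =C_b+O\bigg(\frac1w+\sum_{\ell\mid b,\ \ell>w}\frac1\ell\bigg)+o(1).
\end{equation}
For the rest of this section $b$ is fixed, so $\av{\sigma_w^2}=C_b+o_w(1)$.

\subsection{The lower bound}

\begin{lemma}\label{lem:first}
For blocks with $A\ge x^{1/2+\eps}$ we have $\av{F\sigma_w}=C_b+o_w(1)$.
\end{lemma}

\begin{proof}
Take $w>|b|$. Let $h(a)=0$ if $\ell^2\mid a$ for some $\ell\le w$, and let
$h(a)=\sigma_w(a)$ otherwise. Then $h$ has period $P^2$. For
$w<\ell\le L^2$, the Brun--Titchmarsh inequality and Lemma
\ref{lem:sieve}(i) give
\[
 \sum_{a\in I,\ \ell^2\mid a}F(a)
 \ll\frac Ly\sum_{m\le y}\frac{Am^2}{\phi(\ell^2m^2)L}\ll\frac A{\ell^2}.
\]
For $\ell>L^2$ the same sum is trivially $O(LA/\ell^2)$. Hence replacing
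$\mu^2\sigma_w$ by $h$ changes $\av{F\sigma_w}$ by $O((\log w)/w)+o(1)$. By
\eqref{eq:F'}, it now suffices to evaluate
$(\eps A)^{-1}\sum_{a\in I}h(a)F'(a)$.

Fix $m\in\mathcal M$ and a class $a\equiv c\bmod P^2$. Then $am^2-b$ runs
through a progression modulo $(Pm)^2$. As $w>|b|$, this progression is
reduced exactly when $(cm^2-b,P)=1$. Writing
$\xi_w(m)=\prod_{\ell\mid m,\,\ell>w}\ell/(\ell-1)$, we have
\[
 \sum_{a\in I,\ a\equiv c\bmod P^2}\Lambda'(am^2-b)
 =\frac{\eps A}{P^2}\nu_w(cm^2-b)\xi_w(m)+O\big(\mathcal E(3x,(Pm)^2)\big).
\]
Since $y\le x^{1/4-\eps/2}$, Lemma \ref{lem:baker} shows that the errors sum
over $m\in\mathcal M$ to $o(x/y)=o(Ay)$. Also $\xi_w\ge1$ and
\[
 \sum_{m\le y}(\xi_w(m)-1)\le y\sum_{d>w}\frac1{d\phi(d)}\ll\frac yw.
\]
Summing over $m$ and $c$ gives
\[
 \frac1{\eps A}\sum_{a\in I}h(a)F'(a)
 =\frac1{P^2}\sum_{c\bmod P^2}h(c)\sigma_w(c)
 +O\Big(\frac{(\log w)^2}w\Big)+o(1).
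\]
The main term is $\prod_{\ell\le w}\kappa_\ell$, which tends to $C_b$.
\end{proof}

\begin{proof}[Deduction of the lower bound]
For $x^{1/2+\eps}\le A\le x^{1-\eps}$, Lemma \ref{lem:first} and
\eqref{eq:sigma} give
\[
 \av{F^2}\ge2\av{F\sigma_w}-\av{\sigma_w^2}=C_b+o_w(1).
\]
The left side does not depend on $w$, so $\av{F^2}\ge C_b+o(1)$. Now sum
\eqref{eq:block} over these blocks and let $\eps\to0$.
\end{proof}

The factor $1/2$ comes only from the range of Lemma \ref{lem:baker}. If that
lemma held for $m\le x^{1/2-\eps}$, the same proof would give the lower
bound in \eqref{eq:conj}.

\subsection{The upper bound}

\begin{lemma}\label{lem:second}
For a block with $A=x^\alpha$, put
\[
 \lambda(\alpha)=\max\Big(\frac{1-\alpha}2,\frac{1+\alpha}4\Big),\qquad
 K=\frac2{\lambda(\alpha)-\eps}.
\]
Then $\av{F^2}\le K^2C_b+o(1)$. If $\alpha\ge1/2+\eps$, then
$\av{F^2}\le KC_b+o(1)$.
\end{lemma}

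\begin{proof}
Take $R^2=x^{-\eps}\max(y,\sqrt{Ay})$, so that $L/G=K+o(1)$. Only
$O(y\sqrt{R/x})$ values of $m$ have $am^2-b\le R$. Lemma \ref{lem:selberg}
therefore gives
\[
 F(a)\le\frac L{Gy}\sum_{m\le y}\beta(am^2-b)+o(1)
 =K\sigma_w(a)+\frac LGT(a)+o(1),
\]
where
\[
 T(a)=\frac1y\sum_{q\le R^2,\ q\nmid P}\beta_q\sum_{m\le y}c_q(am^2-b).
\]
A squarefree $q$ that does not divide $P$ exceeds $w$. Applying Lemma
\ref{lem:tail} with $Q=w,2w,4w,\dots$, we get
$\av{T^2}^{1/2}\ll w^{-\eps/6}+L^{-1/2}$.

Thus $0\le F\le K\sigma_w+T_1$, where $\av{T_1^2}=o_w(1)$. The first
assertion follows from Minkowski's inequality and \eqref{eq:sigma}. In
particular $\av{F^2}\ll1$. Multiplying the pointwise bound by $F$ now gives
$\av{F^2}\le K\av{F\sigma_w}+o_w(1)$, and Lemma \ref{lem:first} yields the
second assertion.
\end{proof}

\begin{proof}[Deduction of the upper bound]
We first treat the values of $a$ that may lie outside the blocks. Suppose
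that $a\le2L^{1000}$, and sieve $am^2-b$ by the primes
$\exp(L^{1/4})<\ell\le x^{1/10}$. For these primes
$\rho_\ell(a)=1+(ab/\ell)$, so the Siegel--Walfisz theorem gives
$\sum\rho_\ell(a)/\ell\ge\frac34\log L-O(1)$. By Brun's sieve,
$N(a,\sqrt{x/a})\ll L^{-3/4}\sqrt{x/a}$. Such $a$ contribute
$O(xL^{-3/2}\log L)$ to \eqref{eq:S}.

By Lemma \ref{lem:sieve}(i) and (ii), the values $a>x^{1-\eps}$ contribute
\[
 \ll\frac x{L^2}\sum_{m<n\le x^{\eps/2}}\frac{\xi(mn(n^2-m^2))^2}{n^2}
 \ll\frac{\eps x}L.
\]
For the other $a$ we use \eqref{eq:block} and Lemma \ref{lem:second}. On
letting $\eps\to0$, we obtain
\begin{align*}
 \limsup_{x\to\infty}\frac{S_2(x;b)}{C_bx/L}
 &\le\int_0^{1/3}\frac{16\,d\alpha}{(1-\alpha)^2}
 +\int_{1/3}^{1/2}\frac{64\,d\alpha}{(1+\alpha)^2}
 +\int_{1/2}^1\frac{8\,d\alpha}{1+\alpha}\\
 &=8+\frac{16}3+8\log\frac43.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

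We keep the notation of Section \ref{sec:3}. The functions $F$, $F'$ and
$\sigma_w$ now vary with $b$.

\begin{lemma}\label{lem:var}
For blocks with $A\ge x^\eps$ we have
\[
 \frac1B\sum_{0<|b|\le B}\av{(F-\sigma_w)^2}=o_w(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:F'} we may replace $F$ by $F'$. With $R$ and $E$ as in Lemma
\ref{lem:bdh}, write
\[
 \Lambda'=\nu_w+(\Lambda_R-\nu_w)+E.
\]
The first term contributes $\sigma_w(a)+o(1)$ to $F'(a)$. We bound the
contributions of the other two in mean square over all $A<a\le2A$ and
$|b|\le B$.

The second term contributes
\[
 \sum_{q\le R,\ q\nmid P}\frac{\mu(q)}{\phi(q)}\sumstar_{h\bmod q}e(-hb/q)
 \cdot\frac1y\sum_{m\in\mathcal M}e(ham^2/q).
\]
By the usual bound for Gauss sums, and since $y\gg x^{\eps/2}$, the factor
after the dot is $O(\sqrt{(a,q)/q})$. Apply the large sieve in $b$, and then
use $\sum_{a\le2A}(a,q)\le2A\tau(q)$. The mean square is
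$\ll\sum_{q>w}\tau(q)/(q\phi(q))=o_w(1)$.

For the third term, it suffices to show that
\begin{equation}\label{eq:disp}
 \sum_{A<a\le2A}\ \sum_{m,n\in\mathcal M}\ \sum_{|b|\le B}
 E(am^2-b)E(an^2-b)=o(Bx).
\end{equation}
Since $E\ll R$, the terms with $m=n$ contribute $O(AyBR^2)=o(Bx)$. By
symmetry we may assume $m<n$. Put $u=am^2-b$ and $v=an^2-b$. We fix two of
the variables, according to the size of $y$.

If $y\le x^{1/3}$, fix $m$ and $n$, and put $k=n^2-m^2$ and $c=0$. The map
$(a,b)\mapsto(u,v)$ is a bijection from $\ZZ^2$ to the integer points with
$v-u\equiv c\bmod k$. Regarding $a$ as a real variable, write
$am^2=\Phi(v-u)$. Then $\Phi'=m^2/k\ge L^{-4}$.

If $y>x^{1/3}$, fix $a$ and $h=n-m$, and put $k=2ah$ and $c=ah^2$. Then
$v-u=km+c$, so $(m,b)\mapsto(u,v)$ is a bijection from $\ZZ^2$ to the
integer points with $v-u\equiv c\bmod k$. Regarding $m$ as a real variable,
write $am^2=\Phi(v-u)$. Then $\Phi'=m/h\ge L^{-2}$ in the range of
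summation.

In both cases $k\le4x^{2/3}$, and each $k$ arises from at most $\tau(k)$
choices of the fixed variables. The remaining sum is that of $E(u)E(v)$ over
the integer points with $v-u\equiv c\bmod k$ in a region
\[
 \Omega=\{(u,v):v-u\in\mathcal T,\ |u-\Phi(v-u)|\le B\}
 \subset[x/(3L^4),3x]^2,
\]
where $\mathcal T$ is an interval. The boundary of $\Omega$ consists of four
monotone arcs, so it has length $O(x)$. As $\Phi'\ge L^{-4}$, every
horizontal or vertical section of $\Omega$ has length at most $2BL^4$.

Tile the plane with a fixed grid of squares $J\times J'$ of side
$H=B/(R^2L^3)$. There are $O(x/H)$ squares meeting the boundary of $\Omega$,
and each contains $O(H^2/k)$ of the points in question. Their total
contribution to \eqref{eq:disp} is
\[
 \ll xHR^2\sum_{k\le x}\frac{\tau(k)}k\ll\frac{Bx}L.
\]
A square contained in $\Omega$ contributes at most $V_J(k)+V_{J'}(k)$ in
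absolute value, by Cauchy--Schwarz. Each row or column contains $O(BL^4/H)$
such squares. Summing over the $O(x/H)$ grid intervals
$J\subset[x/(3L^4),3x]$ and applying Lemma \ref{lem:bdh}, we see that these
squares contribute
\[
 \ll\frac{BL^4}H\sum_J\sum_{k\le4x^{2/3}}\tau(k)V_J(k)
 \ll\frac{BL^4}H\cdot\frac xH\cdot\frac{H^2}{L^5}=\frac{Bx}L.
\]
This proves \eqref{eq:disp}.
\end{proof}

\begin{proof}[Deduction of the theorem]
By \eqref{eq:sigma}, $\av{\sigma_w^2}$ is bounded, and
$|\av{\sigma_w^2}-C_b|$ has mean $O(1/w)+o(1)$ over $0<|b|\le B$. Lemma
\ref{lem:var} and Cauchy--Schwarz therefore give
\[
 \sum_{0<|b|\le B}|\av{F^2}-C_b|=o(B),
\]
uniformly over blocks with $A\ge x^\eps$, for both choices of $y$.

Every $a\le x$ outside these blocks satisfies $a\le2x^\eps$ or
$a>x^{1-\eps}$. By Lemma \ref{lem:sieve}(i) and (iii), the contribution of
such $a$ to $\sum_bS_2(x;b)$ is
\[
 \ll\frac B{L^2}\sum_a\sum_{m<n\le\sqrt{x/a}}\xi(a(n^2-m^2))
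 \ll\frac{Bx}{L^2}\sum_a\frac{\xi(a)}a\ll\frac{\eps Bx}L.
\]
By \eqref{eq:block}, the sum in Theorem \ref{thm:2} is thus $O(\eps Bx/L)$
for large $x$, and $\eps$ is arbitrary. The last assertion of the theorem
follows because $1/C_b\ll\xi(|b|)$, which has bounded mean.
\end{proof}

\section{Proof of Theorem \ref{thm:3}}

Theorem \ref{thm:1} covers $r=2$, so let $r\ge4$ be even.

\subsection{The lower bounds}

Let $f$ be the random completely multiplicative function whose values at
primes are independent and uniform on $\{\pm1\}$. Thus $\EE f(n)$ is $1$ if
$n$ is a square and $0$ otherwise. Put
\[
 Y=\prod_{\ell\le x}\Big(1+\frac{f(\ell)}{\sqrt\ell}\Big).
\]
By independence and Mertens' theorem, $\EE Y^s\asymp L^{\binom s2}$ for each
fixed integer $s\ge1$.

\begin{lemma}\label{lem:W}
There is a multiplicative function $W$, depending only on $r$, such that
\[
 \EE\big(f(n)Y^{r-1}\big)=W(n)n^{-1/2}\,\EE Y^{r-1}\qquad(n\le x).
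\]
Moreover $W(\ell)=r-1+O(1/\ell)$, $W(\ell^2)=\ell$, and $W(\ell^\nu)$ is
nondecreasing in $\nu\ge0$.
\end{lemma}

\begin{proof}
By independence, the identity holds with $W(\ell^\nu)=\ell^{\nu/2}$ for even
$\nu$ and $W(\ell^\nu)=t_\ell\ell^{\nu/2}$ for odd $\nu$, where
\[
 t_\ell=\frac{(1+\ell^{-1/2})^{r-1}-(1-\ell^{-1/2})^{r-1}}
 {(1+\ell^{-1/2})^{r-1}+(1-\ell^{-1/2})^{r-1}}
 =\tanh\big((r-1)\operatorname{artanh}\ell^{-1/2}\big).
\]
The other assertions follow from $\ell^{-1/2}\le t_\ell\le1$ and
$t_\ell=(r-1)\ell^{-1/2}+O(\ell^{-3/2})$.
\end{proof}

\begin{proof}[Deduction of the lower bound in \textup{(i)}]
Let $X=\sum_{0<p+b\le x}f(p+b)$. Then $M=\EE X^r$ counts the tuples with
square product, repetitions allowed. The function $\gamma=W*\mu$ is
nonnegative, and
\[
 \gamma(\ell)/\ell+\gamma(\ell^2)/\ell^2=(r-1)/\ell+O(\ell^{-2}).
\]
Lemmas \ref{lem:W} and \ref{lem:mult} give
\[
 \EE(XY^{r-1})\gg x^{-1/2}L^{\binom{r-1}2}\cdot xL^{r-2}
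 =x^{1/2}L^{\binom r2-1}.
\]
As $r$ is even, H\"older's inequality yields
\[
 M\ge\frac{(\EE(XY^{r-1}))^r}{(\EE Y^r)^{r-1}}
 \gg x^{r/2}L^{\binom r2-r}=x^{r/2}L^{r(r-3)/2}.
\]
The number of tuples with a repeated prime is at most
$\binom r2x\,\EE X^{r-2}\le\binom r2xM^{1-2/r}$. This is $o(M)$, because
$M/x^{r/2}\to\infty$.
\end{proof}

\begin{proof}[Deduction of \textup{(ii)}]
Put $j=r/2\ge2$. Each $n\ge1$ is uniquely $d(n)c(n)^j$, with $d(n)$
divisible by no $j$th power of a prime. Let
\[
 X_d=\sum_{\substack{0<p+b\le x\\ d(p+b)=d}}f(c(p+b)),\qquad
 M=\sum_{d\le x}\EE X_d^r.
\]
Then $M$ counts the tuples with $p_i+b=dc_i^j$, for a common $d=d(p_i+b)$,
and with $c_1\cdots c_r=\square$. For these, $\prod(p_i+b)$ is an $r$th
power.

The function $W^*(n)=c(n)^{j-1}W(c(n))$ is multiplicative and nondecreasing
along the powers of each prime, so $\gamma=W^*\!*\mu\ge0$. We have
$\gamma(\ell^\nu)=0$ unless $j\mid\nu$, and
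\[
 \gamma(\ell^j)/\ell^j=(r-1)/\ell+O(\ell^{-2}),\qquad
 \gamma(\ell^r)/\ell^r=1/\ell+O(\ell^{-2}).
\]
Thus Lemma \ref{lem:mult} applies with $k=\eta=r$. With Lemma \ref{lem:W},
it gives
\[
 \sum_{d\le x}\frac{\EE(X_dY^{r-1})}{d^{1-1/r}}
 =\EE Y^{r-1}\sum_{0<p+b\le x}\frac{W^*(p+b)}{(p+b)^{1-1/r}}
 \gg x^{1/r}L^{\binom r2}.
\]
By H\"older's inequality, the left side is at most
$M^{1/r}\big(\sum_{d\le x}d^{-1}\EE Y^r\big)^{1-1/r}$. Hence
\[
 M\gg xL^{r\binom r2-(r-1)(\binom r2+1)}=xL^{(r-1)(r-2)/2}.
\]
The sum $X_d$ has at most $(x/d)^{2/r}$ terms. So the number of tuples with a
repeated prime is
\[
 \ll\sum_{d\le x}(x/d)^{2/r}\,\EE X_d^{r-2}\ll(xL)^{2/r}M^{1-2/r}.
\]
Since $M\gg xL^3$, this is $o(M)$.
\end{proof}

\subsection{The upper bound}

Given a tuple counted by $S_r(x;b)$, write $p_i+b=n_iu_i^2$ with $n_i$
squarefree. Each prime divides an even number of the $n_i$. Pairing off
these indices, one prime at a time, we obtain positive integers $a_e$,
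indexed by the edges of the complete graph on $\{1,\dots,r\}$, such that
\begin{equation}\label{eq:param}
 p_i=u_i^2\prod_{e\ni i}a_e-b\qquad(1\le i\le r).
\end{equation}
The vector $((a_e),(u_i))$ lies in a box
\[
 A_e\le a_e<2A_e,\qquad 1\le u_i\le U_i,
\]
where $A_e=2^{t_e-1}$ for integers $1\le t_e\ll L$, and
$U_i=(x/\prod_{e\ni i}A_e)^{1/2}\ge1$. Note that
$\prod_eA_e\prod_iU_i=x^{r/2}$.

\begin{lemma}\label{lem:box}
The number of vectors in such a box for which \eqref{eq:param} gives
distinct primes is
\[
 \ll\Theta\,x^{r/2}\prod_et_e^{-2/(r-1)},
\]
where $\Theta=1$ if every $t_e\ge\sqrt L$, and $\Theta=(\log L)^r$ otherwise.
\end{lemma}

\begin{proof}
Choose a perfect matching $\mathcal P$ of the graph. Fix all the $u_i$, and
all the $a_e$ with $e\notin\mathcal P$. For $e=\{i,j\}\in\mathcal P$ we then
have $p_i=v_ia_e-b$ and $p_j=v_ja_e-b$, where $v_i,v_j\ll x$ depend only on
the fixed variables. We may assume that
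\[
 \Delta=\prod_{\{i,j\}\in\mathcal P,\ i<j}v_iv_j(v_i-v_j)
\]
is nonzero, since the primes are distinct. By Lemma \ref{lem:sieve}(ii),
the remaining variables can be chosen in
$\ll\xi(|\Delta|)^r\prod_{e\in\mathcal P}A_et_e^{-2}$ ways.

We claim that the mean of $\ind_{\Delta\ne0}\,\xi(|\Delta|)^r$ over the fixed
variables is $O(\Theta)$. As $|\Delta|\le x^{O(1)}$, we always have
$\xi(|\Delta|)\ll\log L$, so suppose that every $t_e\ge\sqrt L$. A nonzero
$\Delta$ has $O(L)$ prime factors, and Mertens' theorem gives
\[
 \xi(|\Delta|)^r\ll\prod_{\ell\mid\Delta,\ \ell\le L^{1/3}}(1+1/\ell)^r.
\]
Hold the $u_i$ fixed. The right side is periodic in each $a_e$, with period
$\prod_{\ell\le L^{1/3}}\ell\le A_e$. Its mean over the box is therefore at
most a constant times its mean over complete residue systems.

Since $r\ge4$, for each $\{i,j\}\in\mathcal P$ the expressions $v_i/u_i^2$
and $v_j/u_j^2$ are distinct monomials in the $a_e$. If
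$\ell\nmid u_1\cdots u_r$, it follows that $\Delta$ is a nonzero polynomial
modulo $\ell$ of bounded degree. It then vanishes at a proportion
$O(1/\ell)$ of residue vectors. By the Chinese remainder theorem, the mean
over the $a_e$ is $\ll\prod_i\xi(u_i)^r$. Lemma \ref{lem:sieve}(i) now
proves the claim.

The number of vectors is thus
$\ll\Theta x^{r/2}\prod_{e\in\mathcal P}t_e^{-2}$ for every $\mathcal P$.
Each edge lies in a proportion $1/(r-1)$ of the perfect matchings, so the
geometric mean of these bounds is the stated one.
\end{proof}

\begin{proof}[Deduction of the upper bound]
Put $\delta=1-2/(r-1)>0$, so that $\sum_{t\le T}t^{-2/(r-1)}\ll T^\delta$.
Summing Lemma \ref{lem:box} over all boxes gives
\[
 S_r(x;b)\ll x^{r/2}L^{\delta\binom r2}\big(1+L^{-\delta/2}(\log L)^r\big)
 \ll x^{r/2}L^{r(r-3)/2},
\]
and Theorem \ref{thm:3} is proved.
\end{proof}

\end{document}
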